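# Conductance of carbon nanotubes with strong isolated defects: An exact solution for the transmission gap

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate analytically the phase coherent transmission of metallic carbon nanotubes containing dilute vacancies or other strong point defects. For a defect density $\rho$, the transmission near the band center reduces to a scalar recursion in the variable $\varepsilon=E/\hbar v\rho$. Except in armchair tubes, the inverse localization length is $\rho F(\varepsilon)$, where $F$ depends on the chiral angle $\vartheta$ but not on the diameter. We prove that $F$ diverges as $\frac18\ln(1/|\varepsilon|)$ at the band center and saturates at $\frac23\ln2-\frac16\ln\cos3\vartheta$. The area of this transmission gap is obtained in closed form. Armchair tubes localize more strongly, with an inverse localization length asymptotic to $(\rho/7)\ln(1/\rho)$. The localization lengths are derived for the lattice model, with evanescent modes included and the infinite length limit taken first.

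## I. Introduction

Metallic carbon nanotubes (CNT) carry current in two channels and are remarkably insensitive to weak disorder [1–3]. Strong point defects act differently. A single vacancy closes one channel at the band center [4–6], and irradiated tubes show a resistance that grows exponentially with length [7].

Anantram and Govindan [1] found numerically that a few strong scatterers open a *transmission gap* at the band center of a (10,10) tube. The gap appeared to be independent of the defect positions and widened with their density. They called for an analytical treatment, including the role of diameter and chirality.

Later work has addressed parts of this problem. Ando, Nakanishi and Igami [6] showed that a cluster of vacancies much smaller than the circumference transmits 2, 1 or 0 channels at zero energy, according to its sublattice imbalance. Localization by many defects has been studied in tight binding models [5] and with realistic Hamiltonians [8,9]. In particular, simulations find a localization length inversely proportional to the density [9]. For short and wide graphene samples at zero energy, Refs. [10,11] reduce the conductance to a determinant over the defects and show that it depends on their Bloch phases, or "colors". To our knowledge, the depth, width and chirality dependence of the nanotube gap have not been derived.

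We derive them here in the dilute limit. We find the transmission of an arbitrary defect configuration, the order of its zero at the band center, and an exact sum rule for the gap. We then obtain the localization length of an infinite tube. It is linear in $1/\rho$ for all chiralities except armchair, the case simulated in Ref. [1], where a logarithm appears. The single defect result and the color classification are taken from earlier work.

Section II sets up the model and a recursion that adds one defect at a time. Section III contains the results with their proofs, and Section IV summarizes them.

## II. Model

We consider an infinite $(n,m)$ tube, with $n-m$ divisible by 3, and the Hamiltonian of Ref. [1],

$$H=-t\sum_{\langle xx'\rangle}c_x^\dagger c_{x'}+U\sum_{j=1}^Mc_{x_j}^\dagger c_{x_j}.\tag{2.1}$$

The chiral angle $\vartheta$ runs from $0$ (zigzag) to $\pi/6$ (armchair). We set $\hbar$ and the bond length to one, so that the Fermi velocity is $v=3t/2$. The defects have axial coordinates $z_1<\dots<z_M$ and spacings $d_j=z_{j+1}-z_j$. They are strong in the sense that $|U|\ge t/\rho$, and $U=\infty$ describes vacancies. The conductance is $(2e^2/h)T(E)$.

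We write $E=\varepsilon v\rho$ and $\theta_j=Ed_j/v$. The *dilute limit* is $\rho\to0$ with the tube and $\varepsilon\ne0$ fixed. Constants $C$ never depend on $\rho$ or $M$, and $O(\rho^\infty)$ means smaller than every power of $\rho$.

**Defect statistics.** Put the origin on an A site and let $\mathbf K$ be the Dirac wave vector perpendicular to a chosen bond. The *color* of site $x$ is $\mathbf K\cdot\mathbf x$ modulo $2\pi$, which takes three values [11]. Color and sublattice define six equally frequent classes of sites.

Random defects are placed from left to right. After each defect we skip a length $\ln^2(1/\rho)$, which makes the defects isolated. Each following site then becomes the next defect with a fixed probability, equal to $\rho$ per unit length. In the dilute limit, $\rho d_j$ is exponential with mean one and the classes are uniform, all independently. At finite $\rho$, for coefficients $p_\pm$ determined by the earlier defects and the class of the new one,

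$$\mathrm{Prob}\big(|p_+e^{i\theta_j}+p_-e^{-i\theta_j}|\le\lambda\max|p_\pm|\big)\le C(\lambda+\rho).\tag{2.2}$$

This holds because the event confines $\theta_j$ modulo $\pi$ to an interval of length $O(\lambda)$.

**The clean tube.** Let $\sqrt\nu\,u(x)^\dagger$ be the row formed by the two flux normalized right moving Bloch waves at $x$, with $|u(x)|=1$. The number $\nu$ is the same at all sites. The retarded Green's function satisfies

$$g(x,x')=-i\nu\,u(x)^\dagger u(x')+O(e^{-\kappa(z_x-z_{x'})})\quad(z_x\ge z_{x'}),\qquad g(x,x)=-i\nu+\Lambda(E).\tag{2.3}$$

To see this, write $g$ as an integral over the allowed wave vectors and shift the axial component by $i\kappa$. For small $\kappa$ and $E$, only the two right moving poles are crossed. The function $\Lambda$ is real and analytic near zero, and it is odd by sublattice symmetry.

At axial distance $k$ from $\pm\mathbf K$, the sum of the three bond phases is $\frac32ike^{\pm i\vartheta}+O(k^2)$. The right movers therefore have $k=E/v+O(E^2)$ and B to A amplitude ratio $ie^{\mp i\vartheta}+O(E)$. Taking their sum and difference as a basis gives

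$$u(x)=e^{-i\phi_x}e_x+O(\rho+\rho^2|z_x-z_0|),\qquad e_x=(\cos\omega_x,\sin\omega_x)^T,\tag{2.4}$$

$$\phi_x=Ez_x/v+\tfrac\pi2\mathbb 1_B(x),\qquad\omega_x=\mathbf K\cdot\mathbf x-\vartheta\,\mathbb 1_B(x).$$

The reference point $z_0$ is arbitrary, since the $O(E^2)$ phases accumulated up to it can be absorbed in the basis.

A subscript $j$ will denote evaluation at $x_j$. Let $\eta_j=+1$ if $x_j$ and $x_{j+1}$ share a sublattice, and $\eta_j=-1$ otherwise. Define

$$c_j=e_{j+1}\cdot e_j,\qquad b_j=1-c_j^2,\qquad\zeta_j=e^{2i(\phi_{j+1}-\phi_j)}=\eta_je^{2i\theta_j}.$$

The consecutive pairs are of the following types.

| Pair | $\eta$ | $c^2$ | Probability |
|---|---|---|---|
| Same sublattice and color | $+1$ | $1$ | $1/6$ |
| Same sublattice, different color ("blocking") | $+1$ | $1/4$ | $1/3$ |
| Opposite sublattices, $k=0,1,2$ | $-1$ | $\cos^2(\vartheta+2\pi k/3)$ | $1/6$ each |

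The probabilities do not depend on the class of $x_j$, so successive types are independent in the dilute limit. *Orthogonal* pairs, with $c=0$, occur only in armchair tubes.

**Detuning.** A defect is detuned from resonance by $\delta=(\Lambda-1/U)/\nu=O(\rho)$. For infinite tubes only, we assume

$$|\delta|\ge\rho^p\ \text{ for some fixed }p,\qquad|\delta|\ge\rho/C\ \text{ for armchair tubes}.\tag{2.5}$$

For any tube, at least one of $U=\pm t/\rho$ satisfies this. Vacancies satisfy the first condition unless $\Lambda\equiv0$. That is excluded whenever the second subband opens at a band minimum, because $\Lambda$ diverges there.

In zigzag tubes, and in armchair tubes with $n\ge2$, the gapless transverse sectors are uniform chains and do not contribute to $\Lambda$. Each gapped sector contributes a negative amount to $\Lambda'(0)$. Vacancies in these tubes therefore satisfy both conditions.

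**Adding a defect.** Let $\tau_j$ be the $2\times2$ transmission matrix of the first $j$ defects and $R_j$ their reflection matrix seen from the right. Then $R_j$ is symmetric, $\|R_j\|\le1$, $R_0=0$ and $\tau_0=1$. With $u=u_{j+1}$, put

$$w=u+R_j\bar u,\qquad D_j=1+i\delta+u^\dagger R_j\bar u.$$

Note that $|D_j|\ge\sqrt{1+\delta^2}-1\ge\delta^2/3$. We claim that under (2.5)

$$R_{j+1}=R_j-\frac{ww^T}{D_j}+O(\rho^\infty),\qquad\tau_{j+1}=\Big[1-\frac{wu^\dagger}{D_j}+O(\rho^\infty)\Big]\tau_j,\tag{2.6}$$

uniformly in $j$. Without its error term, the bracket has determinant $i\delta/D_j$ and inverse $1+wu^\dagger/i\delta$.

The proof is by induction. To the right of $x_j$, write the Green's function and the scattering state of incident amplitude $a$ as

$$G_j(x,x')=g(x,x')-i\nu\big[u(x)^\dagger R_j\bar u(x')+u(x)^\dagger\alpha(x')+u(x')^\dagger\alpha(x)+\beta(x,x')\big],$$

$$\Psi_j(x)=\sqrt\nu\,[u(x)^\dagger\tau_j+\mu(x)]a.$$

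With $f_j(x)=e^{-\kappa(z_x-z_j)}$ and $C_\delta=C|\delta|^{-3}$, the hypothesis is

$$|\alpha(x)|\le C_\delta f_j(x),\qquad|\beta(x,x')|\le C_\delta f_j(x)f_j(x'),\qquad|\mu(x)a|\le C_\delta f_j(x)|\tau_ja|.$$

Isolation gives $C_\delta f_j(x_{j+1})=O(\rho^\infty)$. Hence, to the right of $x_{j+1}$,

$$G_j(x,x_{j+1})=-i\nu\,[u(x)^\dagger\tilde w+O(f_{j+1}(x))],\qquad G_j(x_{j+1},x_{j+1})-1/U=-i\nu\tilde D,$$

where $\tilde w-w$ and $\tilde D-D_j$ are $O(\rho^\infty)$. Dyson's equation subtracts $G_j(x,x_{j+1})G_j(x_{j+1},x')/(-i\nu\tilde D)$ from $G_j$, and $G_j(x,x_{j+1})\Psi_j(x_{j+1})/(-i\nu\tilde D)$ from $\Psi_j$.

The nondecaying parts give (2.6). The decaying parts have coefficients $O(\delta^{-2})$, multiplied by $|\tau_ja|\le C|\tau_{j+1}a|/|\delta|$ in the case of $\mu$. This reproduces the hypothesis.

If $M$ is fixed and the $D_j$ stay away from zero, the induction for $G_j$ closes with a constant $C_\delta$. The equation for $R_j$ then holds without (2.5).

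## III. Results and Discussion

### A. Transmission through a given set of defects

Each strong defect reflects one combination of the two channels and passes the other. A chain of them thus acts as a single channel wire.

**Result 1.** *Fix $M$, the classes of the defects, and the positive limits of $\rho d_j$. Starting from $r_1=0$, define*

$$D_j=1-\zeta_j(c_j^2+b_jr_j),\qquad r_{j+1}=\frac{\zeta_j[b_j+(c_j^2-\zeta_j)r_j]}{D_j}.\tag{3.1}$$

*If these $D_j$ are nonzero, the transmission of any metallic tube converges in the dilute limit to*

$$T_M(\varepsilon)=1-|r_M|^2=\prod_{j=1}^{M-1}\frac{c_j^2\,|1-\zeta_j|^2}{|D_j|^2}.\tag{3.2}$$

For $\delta\to0$, Eq. (2.6) gives $R_{j+1}\bar u_{j+1}=-u_{j+1}$, whatever $R_j$ is. Since $R_j$ is symmetric, for $j\ge1$ it must have the form

$$R_j=-e^{-2i\phi_j}\big(e_je_j^T+r_j\,e_j^\perp e_j^{\perp T}\big).\tag{3.3}$$

Then $T=2-\mathrm{tr}\,R_M^\dagger R_M=1-|r_M|^2$. Substituting (3.3) in (2.6) gives the stated $D_j$ and, omitting the index $j$,

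$$r_{j+1}=\zeta(b+c^2r)+\zeta^2bc^2(1-r)^2/D.$$

The identity $(b+c^2r)(c^2+br)-bc^2(1-r)^2=r$ reduces this to (3.1). Two consequences are

$$1-r_{j+1}=\frac{(1-\zeta)(1-\zeta r)}{D},\qquad\frac1{1-r_{j+1}}=\frac{c^2}{1-\zeta r}+\frac b{1-\zeta}.\tag{3.4}$$

Take the real part of the second relation, using $2\,\mathrm{Re}\,(1-r)^{-1}-1=(1-|r|^2)/|1-r|^2$. This gives $1-|r_{j+1}|^2=c^2|1-\zeta|^2(1-|r|^2)/|D|^2$, which proves (3.2).

The diameter has dropped out, and energy enters only through $E/v\rho$. A single orthogonal pair makes $T_M$ vanish at every $\varepsilon$. Sections III B and III C therefore concern $\vartheta<\pi/6$, and we return to armchair tubes in Section III D.

### B. The zero at the band center

For separated defects, the transmission is controlled by their order along the tube. List the sublattices of the blocking pairs from left to right, and let $N$ be the number of runs of equal letters. For example, the list AABAA has $N=3$.

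**Result 2.** *As $\varepsilon\to0$, $T_M(\varepsilon)/\varepsilon^{2N}$ has a finite positive limit. For random defects, $\mathrm{Prob}(N=0)=(2/3)^{M-1}$ and*

$$\langle N\rangle=\frac{M-1}8+\frac{1-(2/3)^{M-1}}2+\frac{1-(-1/3)^{M-1}}{32}.\tag{3.5}$$

Put $y_j=(1+r_j)/(1-r_j)$ and $q=-i\tan\theta_j$. Then $y_1=1$, and (3.4) becomes

$$\begin{aligned}\eta=+1:&\quad y_{j+1}=\frac{b+qy+c^2q^2}{qP_j},&P_j&=1+qy,\\ \eta=-1:&\quad y_{j+1}=\frac{c^2+qy+bq^2}{P_j},&P_j&=q+y.\end{aligned}\tag{3.6}$$

The first relation in (3.4) makes the product (3.2) telescope:

$$T_M^{-1/2}=\frac{|1+y_M|}2\prod_{j=1}^{M-1}\frac{|P_j\cos\theta_j|}{|c_j|}.\tag{3.7}$$

Define $\chi_1=0$. A blocking pair sets $\chi_{j+1}=1$, and any other pair sets $\chi_{j+1}=\eta_j\chi_j$. Thus $\chi_j=+1$ or $-1$ according to whether the latest blocking pair lies on the sublattice of $x_j$ or on the other one.

As $\varepsilon\to0$, $q$ is asymptotic to a positive multiple of $-i\varepsilon$. All coefficients in (3.6) are nonnegative, so leading terms cannot cancel. By induction, $y_j$ is asymptotic to a positive multiple of $(-i\varepsilon)^{-\chi_j}$. The factor $|P_j|$ is of order one for $\eta_j=+1$ and of order $|\varepsilon|^{-\chi_j}$ for $\eta_j=-1$. The power of $1/|\varepsilon|$ in (3.7) is therefore

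$$\max(\chi_M,0)+\sum_{j<M:\ \eta_j=-1}\chi_j.\tag{3.8}$$

Adding a defect raises (3.8) by one if the new pair is blocking and the previous $\chi$ was not $1$. Otherwise (3.8) is unchanged. Hence it equals $N$.

Finally, $\pi_j=\mathrm{Prob}(\chi_j=1)$ obeys $\pi_{j+1}=\frac56-\frac13\pi_j-\frac12(\frac23)^{j-1}$ with $\pi_1=0$. Its solution is $\pi_j=\frac58-\frac12(\frac23)^{j-1}-\frac18(-\frac13)^{j-1}$. Inserting this in $\langle N\rangle=\frac13\sum_{j<M}(1-\pi_j)$ gives (3.5).

The gap is thus a zero of order typically $M/4$. It can occur with no net sublattice imbalance, in contrast to the compact clusters of Ref. [6]. These statements refer to the dilute limit. At finite $\rho$, evanescent modes can leave a small transmission at $E=0$.

### C. Shape and width of the gap

We next average over the defects and let their number grow.

**Result 3.** *For $\vartheta<\pi/6$ and $\varepsilon\ne0$, the limit $F(\varepsilon)=-\lim_{M\to\infty}\langle\ln T_M\rangle/2M$ exists. It satisfies*

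$$F(\varepsilon)=\tfrac18\ln(1/|\varepsilon|)+O(1)\qquad(|\varepsilon|\le1),\tag{3.9}$$

$$F(\varepsilon)=F_\infty+O(\varepsilon^{-2})\qquad(|\varepsilon|\ge1),\qquad F_\infty=\tfrac23\ln2-\tfrac16\ln\cos3\vartheta,\tag{3.10}$$

$$\int_{-\infty}^\infty[F(\varepsilon)-F_\infty]\,d\varepsilon=\frac{\pi S}2,\qquad S=\frac{\pi^2}{72}-\frac13\mathrm{Li}_2\Big(\frac14\Big)-\frac16\sum_{k=0}^2\mathrm{Li}_2\Big(-\cos^2\big(\vartheta+\tfrac{2\pi k}3\big)\Big).\tag{3.11}$$

Here $\mathrm{Li}_2(x)=\sum_{k\ge1}x^k/k^2$. The area is $\frac\pi{12}[\frac{\pi^2}6-\mathrm{Li}_2(\frac1{16})]\approx0.414$ for zigzag tubes and tends to about $0.412$ as $\vartheta\to\pi/6$. Measured by its area in energy, the gap has a width close to $0.41\,\hbar v\rho$. This makes precise the widening with density seen in Ref. [1].

**Existence of the limit.** The density of $\arg\zeta_j$ is at most $C\max(1,1/|\varepsilon|)$. Uniformly in $|a|\le1$, it follows that

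$$\big\langle\,\big|\ln|1-a\zeta_j|\,\big|\,\big\rangle\le C\,[1+\ln^+(1/|\varepsilon|)].\tag{3.12}$$

Start (3.1) from any $|r_1|\le1$. Clearing denominators shows that $\prod_{j\le m}D_j$ is a polynomial of degree at most two in $\zeta_1$. It has no zeros in $|\zeta_1|<1$, since (3.4) then keeps all subsequent $r_j$ inside the unit disk. Its value at $\zeta_1=0$ does not depend on $r_1$.

Factoring this polynomial and using (3.12), we see that a change of $r_1$ changes $\langle\sum_{j\le m}\ln|D_j|\rangle$ by an amount bounded independently of $m$. This average is therefore additive in $m$ up to a constant. Consequently, for every initial value,

$$\Big\langle\sum_{j\le m}\ln|D_j|\Big\rangle=m\Phi(\varepsilon)+O(1),\qquad F=\Phi-\langle\ln|c(1-\zeta)|\rangle.\tag{3.13}$$

**The center of the gap.** Let $|\varepsilon|\le1$ and $\ell=\ln(1/|\varepsilon|)$. For a unit exponential variable $s$, the quantity $\xi=\tan(\varepsilon s)/\varepsilon$ has density at most $1/(1-e^{-\pi})$. The averages $\langle|\ln|\cos\varepsilon s||\rangle$ and $\langle\ln^+|\xi|\rangle$ are also bounded uniformly in $\varepsilon$. Factoring a polynomial of degree at most two into linear terms then gives

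$$\Big\langle\Big|\ln\big|\textstyle\sum_kp_kq^k\big|-\max_k\ln|p_k\varepsilon^k|\Big|\Big\rangle\le C$$

for arbitrary complex coefficients.

Apply this to (3.6), conditionally on $Y=\ln|y_j|$. Write $[Y]$ for $Y$ truncated to the interval $[-\ell,\ell]$. Up to errors of bounded absolute mean, $\ln|y_{j+1}|$ equals $\ell$ for a blocking pair and $\eta_j[Y]$ for any other pair.

Truncation does not increase distances. The deviation $\Delta_j=\langle|\ln|y_j|-\chi_j\ell|\rangle$ therefore obeys $\Delta_{j+1}\le\frac23\Delta_j+C$, and stays bounded.

With the same accuracy, $\ln|P_j|$ equals $\max(0,Y-\ell)$ for $\eta_j=+1$ and $\max(Y,-\ell)$ for $\eta_j=-1$. Also $\ln|1+y_M|=\ln^+|y_M|+O(1)$, because $\mathrm{Re}\,y_M\ge0$. Equations (3.7) and (3.8) now yield

$$-\tfrac12\langle\ln T_M\rangle=\langle N\rangle\,\ell+O(M),$$

uniformly in $\varepsilon$. Together with (3.5), this proves (3.9).

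**The plateau and the area.** We use analyticity, in the spirit of the phase averaging of Ref. [12] and the dispersion relation of Ref. [13]. Define

$$\Omega_j(\varepsilon)=\langle\ln D_j-\ln(1-\zeta_j)\rangle,\qquad\mathrm{Im}\,\varepsilon\ge0.$$

By (3.2), $F+\langle\ln|c|\rangle$ is the limiting average of $\mathrm{Re}\,\Omega_j$ over $j$. The identity $\prod_k\cos(\vartheta+2\pi k/3)=\frac14\cos3\vartheta$ gives $-\langle\ln|c|\rangle=F_\infty$.

When all $|\zeta_i|<1$, Eq. (3.4) implies $\mathrm{Re}\,D_j>0$. Thus $\ln D_j$ is analytic in the $\zeta_i$, vanishes at the origin, and has imaginary part bounded by $\pi/2$. By Parseval's identity, the squared moduli of its Taylor coefficients sum to at most $\pi^2/2$.

Setting $\zeta_j=0$ gives $D_j=1$. Setting $\zeta_i=0$ gives $r_{i+1}=0$ and erases all dependence on earlier variables. Each monomial therefore contains exactly the variables $\zeta_i,\dots,\zeta_j$ for some $i$. The terms containing $\zeta_j$ alone sum to $\ln(1-c_j^2\zeta_j)$.

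Averaging over a spacing replaces $\zeta^k$ by $\eta^k/(1-2ik\varepsilon)$, and

$$\sum_{k\ge1}|1-2ik\varepsilon|^{-2}\le\frac{\pi^2}{24|\varepsilon|^2}.$$

By the Cauchy–Schwarz inequality, all monomials with two or more variables together contribute $O(|\varepsilon|^{-2})$ for $|\varepsilon|\ge1$, uniformly in $j$. Hence

$$\Omega_j=\sum_{k\ge1}\frac{\langle\eta^k(1-c^{2k})\rangle}{k(1-2ik\varepsilon)}+O(|\varepsilon|^{-2})=\frac{iS}{2\varepsilon}+O(|\varepsilon|^{-2}),\tag{3.14}$$

where $S=\langle\mathrm{Li}_2(\eta)-\mathrm{Li}_2(\eta c^2)\rangle$. The table of pairs gives the value of $S$ in (3.11). For real $\varepsilon$ the leading term of (3.14) is imaginary, which proves (3.10).

For each configuration, $\ln D_j$ and $\ln(1-\zeta_j)$ are analytic in the upper half of the $\varepsilon$ plane and have bounded imaginary parts. Their real parts are therefore Poisson integrals of their boundary values. Both are at most $\ln2$, so we may average to obtain

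$$\mathrm{Re}\,\Omega_j(i\lambda)=\frac1\pi\int\frac{\lambda\,\mathrm{Re}\,\Omega_j(\varepsilon)}{\varepsilon^2+\lambda^2}\,d\varepsilon.$$

Multiplying by $\lambda$ and letting $\lambda\to\infty$ gives $\int\mathrm{Re}\,\Omega_j\,d\varepsilon=\pi S/2$ for every $j$. Equations (3.12) and (3.14) supply an integrable bound independent of $j$, and (3.11) follows by dominated convergence.

### D. Localization length of an infinite tube

So far the dilute limit was taken before the number of defects became large. We now reverse the order. Let $\gamma$ be either the upper or the lower limit of $-(\ln T)/2L$ as the length $L$ of the disordered region goes to infinity at fixed $\rho$.

**Result 4.** *Assume (2.5) and fix $\varepsilon\ne0$. With probability one,*

$$\gamma=\rho\,[F(\varepsilon)+o(1)]\qquad(\vartheta<\pi/6),\tag{3.15}$$

$$\gamma=\big[\tfrac17+o(1)\big]\,\rho\ln(1/\rho)\qquad(\text{armchair}).\tag{3.16}$$

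*The terms $o(1)$ have nonrandom bounds that vanish as $\rho\to0$.*

For a basis vector $a$, define the four component vector

$$V_j=(V_j^+,V_j^-)=(i\delta)^j\,\big(R_j(\tau_j^T)^{-1}a,\ (\tau_j^T)^{-1}a\big).$$

For a $2\times2$ matrix, $\|\tau\|=|\det\tau|\,\|\tau^{-1}\|$. Equation (2.6) therefore gives

$$\tfrac12\ln T=\max_a\ln|V_M|-\sum_{j<M}\ln|D_j|+O(1)+M\,O(\rho^\infty).\tag{3.17}$$

Substitution in (2.6) also gives

$$V_{j+1}=i\delta V_j+\psi_{j+1}(V_j)\,n_{j+1}+O(\rho^\infty)|V_j|,\tag{3.18}$$

$$n_j=(-u_j,\bar u_j),\qquad\psi_j(V)=u_j^\dagger V^++u_j^TV^-,\qquad\psi_i(n_j)=-2i\,\mathrm{Im}\,(u_i^\dagger u_j).$$

Since $\psi_j(n_j)=0$, we have $\delta^2/C\le|V_{j+1}|/|V_j|\le C$. Each step thus changes either of the first two terms in (3.17) by $O(\ln(1/\rho))$ at most.

By the strong law for bounded martingale differences, it suffices to find the mean change over a block of steps, uniformly in everything that precedes the block. We also use $L/M\to[1+o(1)]/\rho$.

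**The denominators.** The error in (2.4) over one spacing is $O(\rho^{3/4})$, except with probability $O(\rho^\infty)$. Equation (2.2) then gives $\mathrm{Prob}(|D_j|\le\lambda)\le C(\lambda+\rho^{3/4})$, given any past. Since $|D_j|\ge\delta^2/3$, the conditional mean of $(\ln|D_j|)^2$ is bounded. For armchair tubes this bound is all we need.

For other tubes, take a block of fixed size $m$ and let $\rho\to0$ along any sequence for which the initial matrix $R$ converges. After the first defect of the block, $R$ takes the form (3.3), and it then follows (3.1). The second moment bound allows us to take averages in this limit. By (3.13), the mean of $\ln|D_j|$ per step is $\Phi+O(1/m)+o(1)$. As $m$ is arbitrary, the long run average is $\Phi+o(1)$.

**Growth of $V$ for $\vartheta<\pi/6$.** Any vector in $\mathbb C^2$ has a projection comparable to its length on at least two of the three directions $e_x$ of each sublattice. By (2.2), there is therefore a fixed $\lambda>0$ such that, from any $V_j$,

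$$|\psi_{j+1}(V_j)|\ge\lambda|V_j|\quad\text{with probability at least }1/2.\tag{3.19}$$

Call step $j$ good if $|\psi_j(V_{j-1})|\ge\rho^{1/4}|V_{j-1}|$. After a good step, $V_j\propto n_j+O(\rho^{3/4})$. Apart from an event of probability $O(\rho^\infty)$, it follows that

$$|V_{j+1}|/|V_j|=|c_j(1-\zeta_j)|+O(\rho^{3/4}).$$

Since $|c_j|$ is bounded below, the next step is also good except with probability $O(\rho^{1/4})$.

Take blocks of $m=\lceil\ln^2(1/\rho)\rceil$ steps. By (3.19), the steps up to the first good one contribute $O(\ln(1/\rho))=o(m)$ on average. A later failure has probability $O(m\rho^{1/4})$ and is negligible. The mean growth of $\ln|V|$ per step is thus $\langle\ln|c(1-\zeta)|\rangle+o(1)$, where (2.2) controls the logarithmic singularity. With (3.13) and (3.17), this proves (3.15).

**Growth of $V$ for armchair tubes.** We need the first correction to $c=0$. The gapless bands are $E=\mp t(1+2\cos k)$, with equal and opposite sublattice amplitudes respectively. Here $k$ is the phase per atomic row. The right movers have wave numbers $k(E)$ and $-k(-E)$, where

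$$k(E)=\frac{2\pi}3+\frac E{\sqrt3\,t}+\frac{E^2}{6\sqrt3\,t^2}+O(E^3).$$

Their weights in $|u|^2$ are proportional to $k'(\pm E)$, and so equal $\frac12\pm E/6t+O(E^2)$. An orthogonal pair lies on opposite sublattices and is separated by a multiple of three rows. For such a pair,

$$u_{j+1}^\dagger u_j=\frac E{6t}\,e^{i\theta_j}(2+i\theta_j)+O\big(\rho^2(1+\theta_j^2)\big).\tag{3.20}$$

Consider a block of fixed size $m$. We call a quantity *of order one* if both it and its reciprocal are bounded in probability as $\rho\to0$, uniformly in the initial state. We call $V_j$ *aligned* if $V_j\propto n_j+\delta W$ with $W$ bounded in probability. By (3.19), alignment is reached after at most two steps on average. From an aligned vector there are two cases.

(i) The next pair is not orthogonal, which has limiting probability $5/6$. Then $\psi_{j+1}(n_j)$ is of order one. Hence $V_{j+1}$ is aligned and $|V_{j+1}|/|V_j|$ is of order one.

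(ii) The next pair is orthogonal. By (3.20), $\psi_{j+1}(n_j+\delta W)=\rho X$, with

$$X=-\tfrac{i\varepsilon}2(2\sin\theta_j+\theta_j\cos\theta_j)+p_+e^{i\theta_j}+p_-e^{-i\theta_j}+o(1).$$

The coefficients $p_\pm$ are bounded in probability and do not depend on the new spacing. They cannot cancel $\theta_j\cos\theta_j$. For any bounded $p_\pm$, the limiting expression is a nonzero analytic function of the continuous variable $\theta_j$. By compactness, $X$ is of order one.

In the normalization $V_j=n_j+\delta W$, we now have $V_{j+1}=\rho\,[\,i(\delta/\rho)n_j+Xn_{j+1}+o(1)]$. Therefore

$$\psi_{j+2}(V_{j+1})=-2i\rho\,\big[\,i(\delta/\rho)\,c'\sin(\phi_{j+2}-\phi_j)+Xc''\sin(\phi_{j+2}-\phi_{j+1})+o(1)\big],$$

where $c'=e_{j+2}\cdot e_j$ and $c''=e_{j+2}\cdot e_{j+1}$. Orthogonality gives $c'^2+c''^2=1$, and $\delta/\rho$ is of order one by (2.5). The two sines are linearly independent functions of $\theta_{j+1}$ unless $\cos\theta_j=0$, which has limiting probability zero. The bracket is thus of order one. Hence $V_{j+2}$ is aligned, and $|V_{j+2}|/|V_j|$ is $\rho$ times a quantity of order one.

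These two cases form renewal cycles of mean length $7/6$, with a mean of $1/6$ factors of $\rho$ per cycle. A block therefore contains $m/7+O(1)$ such factors on average. The bound $O(\ln(1/\rho))$ per step controls the two ends of the block and the exceptional events. The mean change of $\ln|V|$ over the block is

$$-[m/7+O(1)+o(1)]\ln(1/\rho).$$

Letting $\rho\to0$ and then $m\to\infty$ proves (3.16).

These results suggest a measurement. At low temperature, the dependence of the logarithm of the conductance on the Fermi energy should scale with $E/\hbar v\rho$. For the parameters of Ref. [1], $\hbar v\rho\approx66$ meV. An armchair tube should be distinctly more insulating than a zigzag tube with the same number of defects.

The theory is asymptotic in $\rho$ for a fixed tube. It does not describe energies at which $\delta$ is of order one, and we have not evaluated the corrections at the density of Ref. [1]. Like that work, it omits curvature, lattice reconstruction and phonons.

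## IV. Conclusions

We have solved the transmission gap produced by dilute strong defects in metallic nanotubes. Because each defect closes one channel, the problem reduces to a scalar recursion that is independent of the diameter.

Except in armchair tubes, the gap is a zero of typical order $M/4$ for $M$ defects. In a long tube it becomes a logarithmic divergence of the inverse localization length, with coefficient $\rho/8$. Its width is proportional to the density and is fixed by the sum rule (3.11). Outside the gap, the typical transmission falls by a factor $2^{-4/3}(\cos3\vartheta)^{1/3}$ per defect.

This factor vanishes for armchair tubes, in which one pair of defects in six closes both channels. Their inverse localization length is $(\rho/7)\ln(1/\rho)$ to leading order. The crossover between the two behaviors in nearly armchair tubes, and the effect of closely spaced defects, remain to be worked out.
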